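\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^4_\uparrow}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\sG}{\mathscr G}
\newcommand{\fh}{\mathfrak h}
\newcommand{\tm}{\mathsf t}
\newcommand{\eps}{\varepsilon}

\title[The support of the directed landscape]{Every geodesic directed metric lies in the support of the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

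\begin{document}

\begin{abstract}
We determine the topological support of the directed landscape. It is the closure of the set of continuous directed metrics on the space-time plane in which every pair of time-ordered points is joined by a geodesic. It is also the closure of the action functionals of smooth potentials, as in the Stroock--Varadhan theorem for diffusions.

We deduce that the support of the Airy sheet consists of all continuous functions satisfying the quadrangle inequality.

As applications, we prove that the KPZ fixed point has full support as a function of space and time, that the directed geodesic has full support jointly with its weight profile, and that almost surely every geodesic directed metric is a blow-up limit of the landscape at the origin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The universality class named after Kardar, Parisi and Zhang \cite{KPZ} contains models of growing interfaces and of random planar distances. Its central scaling limit is the directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV}, a random continuous function $\cL$ on $\Rd=\{(x,s;y,t)\in\R^4:s<t\}$. It satisfies the reverse triangle inequality, and any two points at different times are joined by a geodesic. Two of its marginals are the Airy sheet $\cS(x,y)=\cL(x,0;y,1)$ and the KPZ fixed point \cite{MQR},
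\[
\fh_t(y)=\sup_{x\in\R}\big(h_0(x)+\cL(x,0;y,t)\big).
\]

Which deterministic functions does $\cL$ approximate with positive probability? For a diffusion, Stroock and Varadhan \cite{StV} answered this question by replacing the noise with a smooth control. Here the natural controlled equation is $\partial_th=\frac14(\partial_xh)^2+V$, whose kernel is the action functional
\begin{equation}\label{eq:eV}
e_V(x,s;y,t)=\sup\Big\{\int_s^t\big(V(\gamma(r),r)-\dot\gamma(r)^2\big)\,dr:\ \gamma\in H^1,\ \gamma(s)=x,\ \gamma(t)=y\Big\}.
\end{equation}
However, the landscape is a black noise \cite{HP}, so it has no driving white noise to shift. To our knowledge its support has not been identified, nor has that of the Airy sheet. Our main result does this.

\begin{theorem}\label{thm:intro}
Let $e:\Rd\to\R$ be continuous, satisfy the reverse triangle inequality, and admit a geodesic between any two points at different times. Then for every compact $K\subset\Rd$ and $\eta>0$,
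\[
\PP\big(\textstyle\sup_K|\cL-e|<\eta\big)>0 .
\]
The support of $\cL$ is the closure of the set of such $e$. It is also the closure of $\{e_V:V\in C_c^\infty(\R^2)\}$.
\end{theorem}

Geodesics are defined in Definition \ref{def:metric}, and the result is proved as Theorem \ref{thm:main}. No growth or H\"older condition is placed on $e$; one may take $e\equiv0$. In particular, a non-strict linear inequality between finitely many values of $\cL$ holds almost surely only if it holds for every planar geodesic directed metric.

In Section \ref{sec:sheet} we deduce that the quadrangle inequality alone describes the support of the Airy sheet (Theorem \ref{thm:sheet}). In Section \ref{sec:app} we treat the KPZ fixed point in space-time (Corollary \ref{cor:kpz}), the directed geodesic (Corollary \ref{cor:geo}) and blow-ups of the landscape (Corollary \ref{cor:blow}).

\subsection{Related works}

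Support theorems are known for singular stochastic PDEs, including the KPZ equation, by Hairer and Sch\"onbauer \cite{HS}, and for Liouville quantum gravity metrics by Contreras Hip and Gwynne \cite{CG}. Both start from a Gaussian field.

For the limits in the KPZ class, information about supports has come from comparison with Brownian motion at a fixed time. Corwin and Hammond \cite{CH} proved the Brownian Gibbs property of the Airy line ensemble, and Dauvergne \cite{D1} gave two-sided bounds on its Wiener density. Sarkar and Vir\'ag \cite{SV} proved that the spatial increments of the KPZ fixed point are locally absolutely continuous with respect to Brownian motion.

The closest work is that of Tassopoulos and Sarkar \cite{TS1}, who proved the reverse absolute continuity. They deduce that the increments of $\fh_t$ have full support for fixed $t$, and that additive functions $f(x)+g(y)$ lie in the support of the centred Airy sheet \cite[Corollaries 3.9 and 4.4]{TS1}. Their idea is to regard the whole Airy sheet as a function of the Airy line ensemble, and to lift the top line by Gibbs resampling. We take this idea from them and use it to plant a reward of prescribed size at a prescribed point of space-time. Cameron--Martin shifts of the Airy process also appear in \cite{TS2}, and tent-shaped lifts describe the upper tail in \cite{GH}.

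Some particular configurations are known to occur in the landscape or its prelimits: geodesics confined to thin strips \cite{BB}, the $27$ geodesic networks \cite{D2}, and many disjoint geodesics with nearby endpoints \cite{DS}. The large deviation principle of Das, Dauvergne and Vir\'ag \cite{DDV} produces planted networks. It concerns only metrics lying above $-(x-y)^2/(t-s)$, and its errors are small only after division by a diverging height scale.

To reach all other metrics we add barriers, built by positive association in the manner of Basu, Sidoravicius and Sly \cite{BSS}. Approximating a metric by a network of favoured paths in an unfavourable medium is also the general strategy of \cite{CG}. Two further difficulties arise here. We need bounds at all times, including inside the barriers, and errors must not accumulate along paths. We handle the first with the cubic lower tail of the Tracy--Widom law. We handle the second by choosing the rewards after the barriers have been sampled, so that they cancel the randomness exactly along a lattice.

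\subsection{Organization of the paper}

Section \ref{sec:prelim} states the facts we use about the landscape and the Airy line ensemble. Section \ref{sec:main} proves the main theorem. It constructs rewards (Proposition \ref{prop:reward}) and barriers (Proposition \ref{prop:background}), approximates $e$ by a lattice model (Proposition \ref{prop:lattice}), and realises that model with rewards and barriers (Proposition \ref{prop:tune}). Sections \ref{sec:sheet} and \ref{sec:app} contain the consequences. The Appendix proves a tail estimate and a rerouting lemma for geodesics.

\subsection{Notation}

For $p=(x,t)\in\R^2$ put $\tm(p)=t$, and write $p\prec q$ if $\tm(p)<\tm(q)$. Finite-dimensional spaces carry the sup norm. Spaces of continuous functions carry the topology of locally uniform convergence. For $R\ge1$ let
\[
K_R=\{(x,s;y,t)\in[-R,R]^4:t-s\ge1/R\},\qquad \|f\|_R=\sup_{K_R}|f| .
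\]
We write $d(x,s;y,t)=-(x-y)^2/(t-s)$ and $\cR=\cL-d$, and we fix $\alpha=0.33$. Restricting a function on $\Rd$ to a time interval means restricting it to pairs with both times in that interval. Brownian bridges have diffusion parameter $2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Directed metrics}

\begin{definition}[Geodesic directed metric]\label{def:metric}
A \emph{directed metric} is a continuous $e:\Rd\to\R$ with $e(p;r)\ge e(p;q)+e(q;r)$ for $p\prec q\prec r$. A continuous $\gamma:[s,t]\to\R$ is a \emph{geodesic} if, for every partition $s=t_0<\dots<t_n=t$,
\[
\sum_{i=1}^n e(\gamma(t_{i-1}),t_{i-1};\gamma(t_i),t_i)=e(\gamma(s),s;\gamma(t),t).
\]
We write $\sG$ for the set of directed metrics in which all $p\prec q$ are joined by a geodesic.
\end{definition}

By the reverse triangle inequality, arcs of geodesics are geodesics. Replacing such an arc by another geodesic with the same endpoints again gives a geodesic. If $e\in\sG$ and $G\in C(\R^2)$, then $e(p;q)+G(q)-G(p)$ also belongs to $\sG$.

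\begin{definition}[Regular metric]
A directed metric $\ell$ is \emph{regular} if it satisfies the composition law
\begin{equation}\label{eq:comp}
\ell(x,s;y,t)=\max_{z\in\R}\big(\ell(x,s;z,r)+\ell(z,r;y,t)\big),\qquad s<r<t,
\end{equation}
and if for each $T$ there is $C_T<\infty$ with
\begin{equation}\label{eq:reg}
|(\ell-d)(x,s;y,t)|\le C_T(t-s)^\alpha(1+|x|+|y|),\qquad -T\le s<t\le T .
\end{equation}
\end{definition}

For $V\in C_c^\infty(\R^2)$ the supremum in \eqref{eq:eV} is attained, and $|e_V-d|\le\|V\|_\infty(t-s)$. Thus $e_V$ is regular and lies in $\sG$.

\subsection{The directed landscape}

We use the following facts from \cite{DOV}; see in particular Definition 10.1, Lemmas 10.2 and 13.2 and Proposition 1.6 there.
\begin{enumerate}
\item[(L1)] Almost surely $\cL\in\sG$ and $\cL$ satisfies \eqref{eq:comp}.
\item[(L2)] Restrictions of $\cL$ to time intervals with disjoint interiors are independent.
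\item[(L3)] The law of $\cR$ is invariant under translations of the plane and under shears $(x,t)\mapsto(x+ct,t)$. For $\lambda>0$, the function $\cL^{(\lambda)}(x,s;y,t)=\lambda^{-1}\cL(\lambda^2x,\lambda^3s;\lambda^2y,\lambda^3t)$ has the law of $\cL$.
\item[(L4)] The variable $\chi=\cL(0,0;0,1)$ has the GUE Tracy--Widom law. As $a\to\infty$, $\log\PP(\chi>a)\sim-\frac43a^{3/2}$ and $\log\PP(\chi<-a)\sim-\frac1{12}a^3$; see \cite{RRV}.
\item[(L5)] On each compact subset of $\Rd$ we have $|\cR(u)-\cR(u')|\le\mathfrak C\|u-u'\|^{1/4}$, where $\PP(\mathfrak C>a)\le Ce^{-ca^{3/2}}$.
\end{enumerate}

The next lemma is proved in the Appendix. Put $\beta_+=3/2$ and $\beta_-=3$.

\begin{lemma}\label{lem:tails}
There are absolute constants $C,c_0>0$ such that, for $W,a\ge1$ and either sign,
\[
\PP\big(\pm\cR(x,s;y,t)>a(t-s)^\alpha\text{ for some }|x|,|y|\le W,\ 0\le s<t\le1\big)\le CW^2e^{-c_0a^{\beta_\pm}} .
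\]
\end{lemma}

Taking $W=a=n$ and using scaling and the Borel--Cantelli lemma shows that $\cL$ is almost surely regular.

Call a countable intersection of events $\{\cL(u)\le a\}$ a \emph{ceiling event}. Any two ceiling events satisfy
\begin{equation}\label{eq:fkg}
\PP(E\cap E')\ge\PP(E)\PP(E').
\end{equation}
Indeed, $\cL$ is the limit in law of rescaled exponential last passage values \cite{DV}. These are increasing functions of independent variables and hence associated. Association passes to weak limits \cite{EPW}. This gives \eqref{eq:fkg} for finite intersections, and the general case follows by monotone limits.

\subsection{The Airy line ensemble and the Airy sheet}

Let $\cA=(\cA_1>\cA_2>\cdots)$ be the parabolic Airy line ensemble. The process $\cA_1(y)+y^2$ is stationary and ergodic \cite{CS}. We need the Brownian Gibbs property \cite{CH} only for the top line. Given everything except $\cA_1$ on a bounded open interval, $\cA_1$ on that interval is a Brownian bridge conditioned to stay above $\cA_2$.

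Last passage values are defined by
\[
\cA[(z,k)\to(y,1)]=\max_{z=z_k\le\dots\le z_0=y}\ \sum_{i=1}^k\big(\cA_i(z_{i-1})-\cA_i(z_i)\big).
\]
By \cite[Theorem 1.21]{DV}, which extends the half-plane coupling of \cite{DOV}, we can couple $\cS$ and $\cA$ as follows (see also \cite[Section 2.5]{TS1}). Almost surely $\cS(0,\cdot)=\cA_1$, and for all rational $x>0$ and $y,z$, with $x_k=(-\sqrt{k/(2x)},k)$,
\begin{equation}\label{eq:coupling}
\cS(x,y)-\cS(x,z)=\lim_{k\to\infty}\big(\cA[x_k\to(y,1)]-\cA[x_k\to(z,1)]\big).
\end{equation}
The same identity holds for the reflected pair $\cS(-\cdot,-\cdot)$, $\cA(-\cdot)$.

By (L3) and ergodicity, almost surely for each rational $x$,
\begin{equation}\label{eq:erg}
\lim_{L\to\pm\infty}\frac1L\int_0^L\big(\cS(x,z)+(x-z)^2\big)\,dz=\EE\chi .
\end{equation}
These identities determine $\cS$ from $\cA$. We write $\cS=\Psi(\cA)$, where $\Psi$ is a measurable map into $C(\R^2)$.

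\section{The support of the directed landscape}\label{sec:main}

\subsection{Lifting the top line}

We begin with the effect on the whole sheet of raising $\cA_1$. For $h\ge0$ and $w>0$, let $\phi(y)=h(1-|y|/w)_+$ be the tent of height $h$ and half-width $w$. Put
\[
\cA^\phi=(\cA_1+\phi,\cA_2,\cA_3,\dots),\qquad \cS^\phi=\Psi(\cA^\phi),\qquad \Delta_wf=2f(0)-f(w)-f(-w).
\]

\begin{lemma}\label{lem:lift}
For every Borel set $E$ of line ensembles,
\begin{equation}\label{eq:CM}
\PP(\cA^\phi\in E)\le\EE\Big[\mathbf 1_E(\cA)\exp\Big(\frac h{2w}\Delta_w\cA_1\Big)\Big].
\end{equation}
In particular, the law of $\cS^\phi$ is absolutely continuous with respect to that of $\cS$. For any two tents $\phi,\tilde\phi$, almost surely for all $x,y$,
\begin{equation}\label{eq:lift}
\begin{gathered}
\cS^\phi(0,y)=\cS(0,y)+\phi(y),\qquad \cS^\phi(x,y)\le\cS(x,y)+\phi(y),\\
|\cS^\phi(x,y)-\cS^{\tilde\phi}(x,y)|\le2\|\phi-\tilde\phi\|_\infty .
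\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Condition on everything except $\cA_1$ on $(-w,w)$, and regard $E$ as a set of paths on that interval. Let $B$ be the unconditioned bridge and $Z=\PP(B>\cA_2)$. Since $\phi\ge0$, the conditional probability of $\{\cA^\phi\in E\}$ is
\[
Z^{-1}\PP(B+\phi\in E,\ B>\cA_2)\le Z^{-1}\PP(B+\phi\in E,\ B+\phi>\cA_2).
\]
By the Cameron--Martin formula, the right side equals
\[
Z^{-1}\EE\Big[\mathbf 1\{B\in E,\ B>\cA_2\}\exp\Big(\tfrac12\int\phi'\,dB-\tfrac14\int(\phi')^2\Big)\Big].
\]
As $\int\phi'\,dB=(h/w)\Delta_wB$, this proves \eqref{eq:CM}.

By absolute continuity, $(\cA^\phi,\cS^\phi)$ satisfies the same almost sure identities as $(\cA,\cS)$. This gives the first claim in \eqref{eq:lift}.

Fix a rational $x>0$. Last passage values ending at $(z,1)$ with $z<-w$ are unchanged by the lift. By \eqref{eq:coupling}, $\cS^\phi(x,\cdot)-\cS(x,\cdot)$ is therefore constant on $(-\infty,-w)$, and by \eqref{eq:erg} the constant is zero. Using \eqref{eq:coupling} again, for rational $y$,
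\[
\cS^\phi(x,y)-\cS(x,y)=\lim_{k\to\infty}\big(\cA^\phi[x_k\to(y,1)]-\cA[x_k\to(y,1)]\big).
\]
The lift changes the weight of a path entering the top line at $z_1$ by $\phi(y)-\phi(z_1)$. This is at most $\phi(y)$, and it changes by at most $2\|\phi-\tilde\phi\|_\infty$ when $\phi$ is replaced by $\tilde\phi$. The other two claims follow for these $x,y$. Reflection treats $x<0$, and continuity completes the proof.
\end{proof}

In a thin time slab, a lift acts as a reward for passing through one point. Fix $C_1\ge1$ with $c_0C_1^{3/2}\ge3$.

\begin{definition}[Reward]
Let $0\le\theta\le H$, $z\in\R$ and $I=[t_0,t_0+\nu]$. Put $r(x,y)=\nu^{1/8}(1+|x-z|+|y-z|)$. A function $f$ is an \emph{$(H,\theta)$-reward at $z$ on $I$} if, for all $x,y\in\R$,
\begin{enumerate}
\item[(R1)] $-r(x,y)\le(f-d)(x,s;y,t)\le C_1H+r(x,y)$ for all $s<t$ in $I$;
\item[(R2)] $f(x,t_0;y,t_0+\nu)\le\theta\,\mathbf 1\{|y-z|\le\nu^{1/8}\}+r(x,y)$;
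\item[(R3)] $f(z,t_0;z,t_0+\nu)\ge\theta-\nu^{1/8}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:reward}
For $H>0$ there is $\nu_0>0$ such that, for all $\nu<\nu_0$, $\theta\in[0,H]$ and $z,t_0\in\R$, with positive probability $\cL$ is an $(H,\theta)$-reward at $z$ on $[t_0,t_0+\nu]$.
\end{proposition}

\begin{proof}
Take $z=t_0=0$. Rescale the slab to unit length and apply Lemma \ref{lem:tails} to each of the regions $n-1\le|x|+|y|<n$, with $x,y$ in the original units. For $a\ge0$ this gives
\begin{equation}\label{eq:slab}
\PP(\pm\cR>a+r\text{ somewhere on }[0,\nu])\le\sum_{n\ge1}Cn^2\nu^{-4/3}\exp\big(-c_0(a\nu^{-1/3}+n\nu^{-5/24})^{\beta_\pm}\big).
\end{equation}
Put $M=H\nu^{-1/3}$. As $\nu\to0$, the upper bound in (R1) therefore fails with probability $o(e^{-3M^{3/2}})$. The lower bound fails with probability $O(e^{-c\nu^{-5/8}})$, which is also $o(e^{-3M^{3/2}})$.

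Conditions (R2) and (R3) involve only $\cL(\cdot,0;\cdot,\nu)$, which has the law of $\nu^{1/3}\cS(\nu^{-2/3}\cdot,\nu^{-2/3}\cdot)$. Let $\phi$ have height $h=\theta\nu^{-1/3}\le M$ and half-width $w=\sqrt M$. In the original units its half-width is $\sqrt{H\nu}\le\nu^{1/8}$. Let $E$ be the set of ensembles whose top line $f$ has $\Delta_wf\le5M$ and whose sheet, rescaled as above, satisfies (R2) and (R3).

By \eqref{eq:lift} and the case $a=0$ of \eqref{eq:slab}, the rescaled $\cS^\phi$ satisfies (R2) and (R3) with probability tending to one. By stationarity, $\Delta_w(\cA_1+\phi)$ equals $2h+2M$ plus a tight random variable. Hence $\PP(\cA^\phi\in E)\ge1/2$ for small $\nu$, uniformly in $\theta$. Now \eqref{eq:CM} gives $\PP(\cA\in E)\ge\frac12e^{-3M^{3/2}}$, which exceeds the probability that (R1) fails.
\end{proof}

Next we insert finitely many rewards into a regular metric $\ell$. For a finite set $P\subset\R^2$ and $\theta:P\to[0,H]$, define
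\[
\ell^\theta(p;q)=\max\Big(\sum_{i=0}^n\ell(p_i;p_{i+1})+\sum_{i=1}^n\theta(p_i)\Big).
\]
The maximum is over $n\ge0$ and chains $p=p_0\prec\dots\prec p_{n+1}=q$ with $p_1,\dots,p_n\in P$. The function $\ell^\theta$ need not be continuous, but it dominates $\ell$ and satisfies the reverse triangle inequality.

Call $t$ a \emph{reward time} if $P$ has $n_t\ge1$ points at time $t$. For small $\nu$, divide the \emph{block} $[t,t+n_t\nu]$ into intervals $I_p$ of length $\nu$, one for each of these points. A \emph{$\nu$-planting} is a function $\ell_\nu$ satisfying \eqref{eq:comp} with two further properties. For each $p=(z,t)\in P$, it is an $(H,\theta(p))$-reward at $z$ on $I_p$. It agrees with $\ell$ on every time interval whose interior misses the blocks.

\begin{lemma}\label{lem:insert}
Let $\ell_\nu$ be any $\nu$-plantings, with $\nu\to0$ along a sequence. If $u_\nu\to u$ in $\Rd$, then
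\[
\ell^\theta(u)\le\liminf\ell_\nu(u_\nu)\le\limsup\ell_\nu(u_\nu)\le\ell^\theta(u)+4C_1H .
\]
\end{lemma}

\begin{proof}
Take an optimal chain for $\ell^\theta(u)$. By \eqref{eq:comp}, we can add points to it, without changing the sum of the $\ell$-terms, so that it has a point at every reward time strictly between the times of $u$. Follow this chain between the endpoints of $u_\nu$, standing still during each block. If an endpoint of $u$ lies at a reward time, stand still at the corresponding endpoint of $u_\nu$ until clear of that block.

By (R1) and \eqref{eq:reg}, each stationary piece contributes at least $-o(1)$. By (R3), the interval $I_p$ contributes at least $\theta(p)-o(1)$ if $p$ is in the chain. The other pieces converge by continuity of $\ell$. This proves the lower bound.

For the upper bound, cut the time interval of $u_\nu$ at the endpoints of the $I_p$. This gives boundedly many times $t_0<\dots<t_n$. Choose optimal positions $z_0,\dots,z_n$ by \eqref{eq:comp}. By (R1) and \eqref{eq:reg},
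\[
\ell_\nu(u_\nu)=\sum_i\ell_\nu(z_i,t_i;z_{i+1},t_{i+1})\le-\sum_i\frac{(z_{i+1}-z_i)^2}{t_{i+1}-t_i}+C\big(1+\max_i|z_i|\big).
\]
The left side is bounded below, and the last sum is at least $\max_i(z_i-z_0)^2/(t_n-t_0)$. Hence the $z_i$ are bounded and $|z_{i+1}-z_i|=O(\sqrt{t_{i+1}-t_i})$.

Pass to a subsequence realising the upper limit along which all $z_i$ and $t_i$ converge. Pieces of positive limiting duration converge to values of $\ell$. The other pieces have vanishing displacement, so there is a single limiting position at each reward time. Each of these pieces contributes at most $o(1)$, with two exceptions. A full interval $I_p$ whose limiting point is $p$ contributes at most $\theta(p)+o(1)$, by (R2). The at most two partial intervals contribute at most $C_1H+o(1)$ each, by (R1).

Rewards at the two times of $u$ total at most $2H$. Discard them, and remove the limiting points outside $P$ by the reverse triangle inequality. We obtain the bound $\ell^\theta(u)+2C_1H+2H$.
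\end{proof}

\subsection{Barriers}

Rewards can only raise the metric. To lower it we use the following estimate.

\begin{lemma}\label{lem:square}
For all large $M$ and every closed axis-parallel unit square $Q\subset\R^2$,
\[
\PP\big(\cS(x,y)+(x-y)^2\le-M\text{ for all }(x,y)\in Q\big)\ge e^{-7M^3}.
\]
\end{lemma}

\begin{proof}
By (L3) we may take $Q=[0,1]^2$. For $\vartheta\in(0,1)$,
\[
\cS(x,y)\le\cL(0,-\vartheta;0,1+\vartheta)-\cL(0,-\vartheta;x,0)-\cL(y,1;0,1+\vartheta).
\]
By (L4), the first term is at most $-4M$ with probability at least $e^{-6M^3}$, for large $M$. If $M\ge2/\vartheta$, then Lemma \ref{lem:tails} and scaling give
\[
\PP\Big(\min_{x\in[0,1]}\cL(0,-\vartheta;x,0)<-M\Big)\le C\vartheta^{-4/3}e^{-c_0M^3/(8\vartheta)}.
\]
The same bound holds for the third term. Fix $\vartheta$ so small that this is at most $e^{-7M^3}$ for large $M$. Then $\cS\le-2M$ on $Q$ with probability at least $e^{-6M^3}-2e^{-7M^3}$, which suffices.
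\end{proof}

Fix $R\ge1$ and $\eta\in(0,1)$, and put $T=R+2$. Choose $C_0$ so that, with probability at least $3/4$, $\cL$ satisfies \eqref{eq:reg} with $C_T=C_0$. For a small parameter $\kappa$, set
\[
\tau=\kappa^{3.04},\qquad\delta=\kappa^{2.02},\qquad\eps=\kappa^{4.1}.
\]
These exponents are chosen so that, as $\kappa\to0$,
\begin{equation}\label{eq:scales}
\delta^2/\tau=\kappa,\qquad\tau=o(\delta),\qquad\delta+\tau^\alpha=o(\kappa),\qquad\eps=o(\delta^2),\qquad\kappa^{7/2}\eps^{-5/6}\to0 .
\end{equation}
For $m\in\mathbb Z$, call $[m\tau-\eps,m\tau]$ a \emph{barrier} and $[(m-1)\tau,m\tau-\eps]$ a \emph{gap}. We consider only those contained in $[-T,T]$.

\begin{definition}[Background]
A regular metric $\ell$ is a \emph{background of width $W$} if
\begin{enumerate}
\item[(B1)] $\ell-d\le C_0(t-s)^\alpha(1+|x|+|y|)$ on $[-T,T]$;
\item[(B2)] $\ell-d\ge-C_0(t-s)^\alpha(1+|x|+|y|)$ on each gap;
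\item[(B3)] $\ell(x,m\tau-\eps;y,m\tau)\le-4\kappa$ for each barrier and all $|x|,|y|\le W$;
\item[(B4)] $\ell-d\ge-\eta$ on each barrier, for $|x|,|y|\le W$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:background}
Fix $W\ge1$. For all small $\kappa$, with positive probability $\cL$ is a background of width $W$.
\end{proposition}

\begin{proof}
Let $E_m$ be the ceiling event that (B3) holds for the $m$th barrier. Put $M=4\kappa\eps^{-1/3}$ and $W'=W\eps^{-2/3}$; both grow like powers of $1/\kappa$. By scaling, $\PP(E_m)$ is the probability that $\cS\le-M$ on $[-W',W']^2$.

Two conditions suffice for this. The first is that $\cS+(x-y)^2\le M$ on the whole square, which has probability at least $1/2$ by Lemma \ref{lem:tails}. The second is that $\cS+(x-y)^2\le-M$ on $O(W'\sqrt M)$ unit squares covering the part where $|x-y|\le\sqrt{2M}$. By Lemma \ref{lem:square}, \eqref{eq:fkg} and \eqref{eq:scales},
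\[
\PP(E_m)\ge\tfrac12\exp(-CW'M^{7/2})=\tfrac12\exp\big(-C'\eps^{-1}\kappa^{7/2}\eps^{-5/6}\big)=\exp(-o(1/\eps)).
\]

By (L2), $E=\bigcap_mE_m$ has positive probability. Condition on $E$. Then (B1) fails with probability at most $1/4$, by \eqref{eq:fkg}. Condition (B2) is independent of $E$, so it also fails with probability at most $1/4$. By (L2) and Lemma \ref{lem:tails}, (B4) fails on the $m$th barrier with conditional probability at most
\[
CW'^2\exp(-c_0\eta^3/\eps)\big/\PP(E_m).
\]
The sum of these bounds over the $O(1/\tau)$ barriers tends to zero.
\end{proof}

\subsection{Lattice approximation of a geodesic metric}

The \emph{nodes} of our lattice are the points $(2i\delta,2n\tau)$ with integers $i\equiv n\pmod 2$. \emph{Edges} lead from a node $(x,t)$ to $(x\pm2\delta,t+2\tau)$. Since $\tau=o(\delta)$, lattice paths can follow a fixed Lipschitz curve to within $O(\delta)$, between any nodes within $O(\delta)$ of its endpoints.

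Let $U=(U_1,\dots,U_J)$ be a function on $\R\times[-R-1,R+1]$, and let $s_1,\dots,s_J$ be times with $\min_js_j\le-R-1$. Give an edge $(v,v')$ in this strip the weight
\begin{equation}\label{eq:omega}
\omega(v,v')=\min\{U_j(v')-U_j(v):\ s_j\le\tm(v)\}.
\end{equation}
The weight of a lattice path is the sum of its edge weights. From time $s_j$ on, it is at most the increment of $U_j$. The $U_j$ thus play the role that subsolutions play in Hamilton--Jacobi theory.

\begin{proposition}\label{prop:lattice}
Let $e\in\sG$. There are a bounded Lipschitz $U$, times $s_j$ as above, and $W_0\ge R+1$ such that the following holds for all small $\kappa$. If $(p;q)\in K_R$ and $p',q'$ are nodes within $4\delta$ of $p,q$, then
\begin{enumerate}
\item[(i)] $U_j(q')-U_j(p')\le e(p;q)+5\eta$ for some $j$ with $s_j\le\tm(p')$;
\item[(ii)] some lattice path from $p'$ to $q'$ in $[-W_0,W_0]\times\R$ has weight at least $e(p;q)-13\eta$.
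\end{enumerate}
\end{proposition}

\begin{proof}
Let $B=[-R-1,R+1]^2$. Choose $\rho<1/(20R)$ so that $e$ varies by at most $\eta$ between points of $K_{3R}$ at distance at most $2\rho$.

\emph{Step 1: finitely many distance functions.} Let $p\in B$, and let $a$ approach $p$ along a geodesic from an earlier point $o$. Then $e(a;p)=e(o;p)-e(o;a)\to0$. The same holds forward in time. By continuity and compactness, we can cover $B$ by closed squares $N_1,\dots,N_J$ and find points $a_j,b_j$ such that, for all $p\in N_j$,
\begin{equation}\label{eq:gates}
a_j\prec p\prec b_j,\qquad\|a_j-p\|,\ \|b_j-p\|\le\rho,\qquad e(a_j;p),\ e(p;b_j)\ge-\eta .
\end{equation}
Choose $s_j$ with $\tm(a_j)<s_j<\min_{N_j}\tm$. Put $u_j(x,t)=e(a_j;x,t\vee s_j)$ and $u=(u_1,\dots,u_J)$. Then $u$ is continuous, and
\begin{equation}\label{eq:sub}
u_j(q)-u_j(p)\ge e(p;q)\qquad\text{if }p\prec q\text{ and }s_j\le\tm(p).
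\end{equation}
By \eqref{eq:gates} and the choice of $\rho$,
\begin{equation}\label{eq:tight}
u_j(q)-u_j(p)\le e(p;q)+2\eta\qquad\text{if }(p;q)\in K_R\text{ and }p\in N_j .
\end{equation}

\emph{Step 2: a finite network.} Put $n_0=J^2+J+1$. Choose $\sigma<\rho/100$ so that $u$ varies by at most $\eta/n_0$ between points of $B$ at distance at most $100\sigma$.

Whenever $b_i\prec a_j$, choose a geodesic from $b_i$ to $a_j$ and call it a \emph{trunk}. A \emph{connector} is a geodesic from $a_j$ to a point $c\in N_j$, followed by a geodesic from $c$ to $b_j$. By compactness, choose finitely many connectors so that every point of $B$ is at horizontal distance less than $\sigma$ from one of them. Apply Lemma \ref{lem:tame} to the trunks and the halves of the connectors. Any two of these geodesics now meet on a finite union of closed time intervals, and every point of $B$ is within horizontal distance $2\sigma$ of a connector.

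Choose times $-R-1=r_0<\dots<r_n=R+1$ that include all $s_j$, all endpoint times of the geodesics, and all endpoints of meeting intervals lying in this range. Take the mesh at most $\sigma$, and so small that each path oscillates by at most $\sigma$ on each \emph{strip} $[r_k,r_{k+1}]$.

Let $X_k$ be the set of positions of the paths at time $r_k$, and call the points of $X_k\times\{r_k\}$ \emph{vertices}. Restricting the paths that cross a strip gives geodesic \emph{arcs}. Two arcs either coincide or are disjoint over the interior of the strip. So the distinct arcs can be listed from left to right, with lower ends $x_1\le\dots\le x_m$ and upper ends $y_1\le\dots\le y_m$.

\emph{Step 3: interpolation.} Let $\zeta<\sigma$ be less than a third of every spacing in every $X_k$. Call $(x-\zeta,x+\zeta)$ the \emph{plateau} of $x\in X_k$. Let $f_k:\R\to\R^J$ be the continuous function that equals $u(x,r_k)$ on the plateau of $x$, is affine between consecutive plateaus, and is constant beyond the extreme ones.

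In the $k$th strip put $\xi_i=x_i+i\zeta/(m+1)$. Let $\Phi_k$ be the increasing bijection of $\R$ with $\Phi_k(\xi_i)=y_i+i\zeta/(m+1)$ that is affine between consecutive $\xi_i$ and has slope one outside $[\xi_1,\xi_m]$. Then $|\Phi_k(\xi)-\xi|\le\sigma$. Let $\lambda_k(t)$ be $0$ before the middle third of the strip, $1$ after it, and affine on it. The curves
\[
t\mapsto(1-\lambda_k(t))\,\xi+\lambda_k(t)\,\Phi_k(\xi),\qquad\xi\in\R,
\]
foliate the strip; call this curve \emph{leaf $\xi$}. At the point of leaf $\xi$ at time $t$, set
\begin{equation}\label{eq:U}
U=(1-\lambda_k(t))\,f_k(\xi)+\lambda_k(t)\,f_{k+1}(\Phi_k(\xi)).
\end{equation}
The function $U$ is bounded and Lipschitz. It equals $f_k$ throughout the two thirds adjacent to $r_k$, so \eqref{eq:U} remains valid on the adjacent thirds of the neighbouring strips.

For $p\in[-R-\frac12,R+\frac12]^2$, the value $U(p)$ is a convex combination of values of $u$ at vertices within $10\sigma$ of $p$. Hence $\|U(p)-u(p)\|\le\eta$ there. With \eqref{eq:tight} and the Lipschitz property, this proves (i).

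\emph{Step 4: following an arc.} For each vertex $v$ fix a nearest node $\hat v$. Consider the $i$th arc of the $k$th strip, from $v$ to $v'$, where the strip is neither the first nor the last. Start at $v$ and move inside its plateau to leaf $\xi_i$ during the first third. Follow that leaf, and move inside the plateau of $v'$ to $v'$ during the last third. In a neighbourhood of this Lipschitz curve,
\begin{equation}\label{eq:tube}
U=(1-\lambda_k(t))\,u(v)+\lambda_k(t)\,u(v').
\end{equation}
For small $\kappa$ this neighbourhood contains a lattice path from $\hat v$ to $\hat v'$.

An edge of this path on which $\lambda_k$ is constant has weight zero. Any other edge starts inside the strip, so only indices with $s_j\le r_k$ enter \eqref{eq:omega}. By \eqref{eq:sub}, its weight is at least $e(v;v')$ times the increment of $\lambda_k$. The path therefore has weight at least $e(v;v')$.

\emph{Step 5: reaching the network.} We claim that some lattice path of weight at least $-3\eta$ leads from $p'$ to $\hat v$, for a vertex $v$ on a connector with $\|v-p\|\le\rho$.

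Let $k$ be minimal with $\tm(p')\le r_{k+1}-(r_{k+1}-r_k)/6$. Then \eqref{eq:U} holds from time $\tm(p')$ until after $r_{k+1}$. Let $p'$ lie on leaf $\xi$. Let $\xi'$ be the smallest $\xi_i\ge\xi$ whose arc belongs to a connector, and let $v$ be the upper end of this arc. By Step 2, $\xi'-\xi\le10\sigma$. Move to the right on the lattice until reaching or crossing leaf $\xi'$, which takes time $O(\tau/\delta)$. Then follow that leaf to $\hat v$ as in Step 4.

The weight of this path is at least minus the variation of $U$ along it. In the first phase the path is faster than every leaf, so the leaf coordinate increases. By \eqref{eq:U} and \eqref{eq:tube}, the variation over both phases is at most
\[
\operatorname{Var}(f_k;[\xi,\xi'])+\operatorname{Var}(f_{k+1};[\Phi_k(\xi),\Phi_k(\xi')])+\eta ,
\]
where $\operatorname{Var}$ denotes total variation and the last term accounts for the change in $\lambda_k$.

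By minimality of $\xi'$, a vertex whose plateau lies in $[\xi,\xi']$ is not the lower end of a connector arc. It thus lies on a trunk or is one of the $b_j$, and there are at most $J^2+J$ such vertices. So $f_k$ has at most $n_0$ non-constant affine pieces in $[\xi,\xi']$, each of variation at most $\eta/n_0$. The same holds for $f_{k+1}$, with the $a_j$ in place of the $b_j$. This proves the claim.

Reversing time gives a lattice path of weight at least $-3\eta$ from $\hat v'$ to $q'$, for a vertex $v'$ on a connector with $\|v'-q\|\le\rho$.

\emph{Step 6: conclusion.} Let the connectors through $v$ and $v'$ run from $a_i$ to $b_i$ and from $a_j$ to $b_j$. Write $\Lambda^-(v)$ and $\Lambda^+(v)$ for the sums of $e$ over the geodesic pieces of the connector before and after $v$. Define $\Lambda^\pm(v')$ likewise.

By \eqref{eq:gates}, $\Lambda^-(v)+\Lambda^+(v)\ge-2\eta$. By the reverse triangle inequality and the choice of $\rho$,
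\[
\Lambda^-(v)+e(v;a_j)\le e(a_i;a_j)\le e(b_i;a_j)+\eta .
\]
Hence $\Lambda^+(v)+e(b_i;a_j)\ge e(v;a_j)-3\eta$. Symmetrically, $e(v;a_j)+\Lambda^-(v')\ge e(v;v')-3\eta$.

Use Step 4 to follow the first connector from $v$ to $b_i$, the trunk to $a_j$, and the second connector to $v'$. Adding the two paths from Step 5 gives total weight at least
\[
\Lambda^+(v)+e(b_i;a_j)+\Lambda^-(v')-6\eta\ge e(v;v')-12\eta\ge e(p;q)-13\eta .
\]
The network is bounded, so all these paths lie in a fixed region $[-W_0,W_0]\times\R$.
\end{proof}

\subsection{Choosing the rewards}

We now show that any background can be steered to $e$.

\begin{proposition}\label{prop:tune}
Let $e\in\sG$. There is $W$ such that, for all small $\kappa$, there is a finite set $P\subset\R\times\tau\mathbb Z$, with times in $[-R-1,R+1]$, having the following property. For every background $\ell$ of width $W$, some $\theta:P\to[0,2\eta]$ satisfies $\|\ell^\theta-e\|_R\le25\eta$.
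\end{proposition}

\begin{proof}
Take $U$, $s_j$ and $W_0$ from Proposition \ref{prop:lattice}. Let $P$ consist of the nodes in $[-W_0,W_0]\times[-R-1,R+1]$ and the midpoints of the edges between them. Each such edge is split into two \emph{half-edges}, and distinct edges have distinct midpoints.

Put $A=2\|U\|_\infty+3$. By (B1), we can choose $W\ge W_0+1$, independently of $\kappa$ and $\ell$, so that
\begin{equation}\label{eq:escape}
\ell(p;z,t)+\ell(z,t;q)\le-A\qquad\text{for }p,q\in P,\ \ \tm(p)<t<\tm(q),\ \ |z|>W.
\end{equation}
All error terms below are uniform over backgrounds and over points of $P$.

\emph{Step 1: distances between points of $P$.} For $q=(y,m\tau)\in P$, let
\[
D(q)=-\max_{|z|\le W}\ell(z,m\tau-\eps;q).
\]
By (B3) and (B4), $4\kappa\le D(q)\le\eta$. Let $p\in P$ be at time distance $n\tau$ before $q$ and at horizontal distance $k\delta$ from it. Cut $\ell(p;q)$ optimally at the ends of the barriers. If some cut point lies outside $[-W,W]$, then $\ell(p;q)\le-A$ by \eqref{eq:escape}. Suppose none does.

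By (B1), a gap crossed with displacement $\Delta$ contributes at most $-\Delta^2/\tau+o(\kappa)$, and a barrier at most $-\Delta^2/\eps+o(\kappa)$. A barrier also contributes at most $-D$, where $D=D(q)$ for the last one and $D=4\kappa$ for the others. Let $\mu=\kappa^{1.03}$, so that $\mu=o(\kappa)$ and $\eps/\mu=o(\tau)$. Averaging the two barrier bounds with weights $\mu$ and $1-\mu$ gives $-D-\mu\Delta^2/\eps+o(\kappa)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:upper}
\ell(p;q)\le-D(q)-4(n-1)\kappa-(1-o(1))\frac{k^2\kappa}n+n\,o(\kappa).
\end{equation}

By (B1), a maximiser $z$ in the definition of $D(q)$ satisfies $|z-y|=O(\sqrt\eps)=o(\delta)$. Passing through $z$ and using (B2) gives a matching lower bound when $n=k=1$. Thus
\begin{equation}\label{eq:half}
\ell(p;q)=-D(q)-\kappa+o(\kappa)\qquad\text{for every half-edge }(p,q).
\end{equation}

\emph{Step 2: the rewards.} For a node $v$, put $\theta(v)=D(v)+\kappa$. For the midpoint $c$ of an edge $(v,v')$, define $\theta(c)$ by
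\begin{equation}\label{eq:exact}
\ell(v;c)+\theta(c)+\ell(c;v')+\theta(v')=\omega(v,v').
\end{equation}
Since $U$ is Lipschitz, $\omega=O(\delta)=o(\kappa)$. By \eqref{eq:half}, $\theta=D+\kappa+o(\kappa)$ on all of $P$. In particular $0\le\theta\le2\eta$.

If $(p,q)$ is not a half-edge, then either $n=1$ and $k\ge3$, or $n\ge2$. In both cases
\[
4(n-1)+\frac{k^2}{2n}\ge1+\frac{n+k}2 ;
\]
for $n\ge2$ use $k^2/(2n)\ge k-n/2$. So \eqref{eq:escape} and \eqref{eq:upper} give, for such pairs,
\begin{equation}\label{eq:other}
\ell(p;q)+\theta(q)\le\max\big(2-A,\ -\kappa(n+k)/4\big).
\end{equation}

Define $\tilde U_j=U_j$ at nodes. At the midpoint $c$ of an edge $(v,v')$, define $\tilde U_j(c)=U_j(v)+\ell(v;c)+\theta(c)$. Then $\tilde U_j=U_j+o(\kappa)$ on $P$. Consider a chain in $P$ from a node $p'$ to a node $q'$, and an index $j$ with $s_j\le\tm(p')$. Each step $(p,q)$ of the chain satisfies
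\[
\ell(p;q)+\theta(q)\le\tilde U_j(q)-\tilde U_j(p).
\]
For a first half-edge this is the definition of $\tilde U_j$. For a second half-edge it follows from \eqref{eq:exact} and \eqref{eq:omega}. Otherwise it follows from \eqref{eq:other}, because the right side is at least $2-A$ and at least $-(n+k)\,o(\kappa)$. Summing over the chain,
\begin{equation}\label{eq:calib}
\ell^\theta(p';q')\le U_j(q')-U_j(p').
\end{equation}
On the other hand, by \eqref{eq:exact}, $\ell^\theta(p';q')+2\eta$ is at least the weight of any lattice path from $p'$ to $q'$ with nodes in $P$.

\emph{Step 3: general endpoints.} Let $(p;q)\in K_R$. Choose nodes $p^-\prec p\prec p^+$ at time distance in $[\tau,3\tau]$ and horizontal distance at most $2\delta$ from $p$. Choose $q^\pm$ in the same way. The straight segment from $p^-$ to $p$ meets at most four barriers. Cutting along it and using (B2) and (B4),
\[
\ell(p^-;p)\ge-4\kappa-4\eta-o(\kappa)\ge-5\eta .
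\]
The same bound holds for $\ell(p;p^+)$, $\ell(q^-;q)$ and $\ell(q;q^+)$. Therefore
\[
\ell^\theta(p^+;q^-)-10\eta\le\ell^\theta(p;q)\le\ell^\theta(p^-;q^+)+10\eta .
\]
By Proposition \ref{prop:lattice}(i) and \eqref{eq:calib}, the right side is at most $e(p;q)+15\eta$. By Proposition \ref{prop:lattice}(ii), the left side is at least $e(p;q)-25\eta$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
In $C(\Rd)$,
\[
\operatorname{supp}\operatorname{Law}(\cL)=\overline{\sG}=\overline{\{e_V:V\in C_c^\infty(\R^2)\}} .
\]
\end{theorem}

\begin{proof}
Both $\cL$ and $e_V$ lie in $\sG$, so it suffices to show that every $e\in\sG$ lies in the first and third sets. Fix $R\ge1$ and $\eta\in(0,1)$, and put $H=2\eta$ and $C_2=26+8C_1$. Take $W$, a sufficiently small $\kappa$, and $P$ as in Propositions \ref{prop:background} and \ref{prop:tune}.

Given a background $\ell$, choose $\theta$ by Proposition \ref{prop:tune}. For all sufficiently small $\nu$, depending on $\ell$,
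\begin{equation}\label{eq:final}
\text{every $\nu$-planting $\ell_\nu$ satisfies }\|\ell_\nu-e\|_R<C_2\eta .
\end{equation}
Otherwise there would be plantings with $\nu\to0$ and points $u_\nu\to u\in K_R$ at which the bound fails. This contradicts Lemma \ref{lem:insert} and the continuity of $e$.

\emph{The landscape.} Let $\cL'$ be an independent copy of $\cL$. Replace the restrictions of $\cL$ to the deterministic intervals $I_p$ by those of $\cL'$, and glue by \eqref{eq:comp}. By (L2), the result $\cL_\nu$ has the law of $\cL$.

Condition on $\cL=\ell$, where $\ell$ is a background. By Proposition \ref{prop:reward} and (L2), for small $\nu$ the function $\cL_\nu$ is a $\nu$-planting with positive conditional probability. By \eqref{eq:final}, the sum over all large $n$ of
\[
\PP\big(\|\cL_{1/n}-e\|_R<C_2\eta\ \big|\ \cL\big)
\]
is therefore positive on the event that $\cL$ is a background. That event has positive probability by Proposition \ref{prop:background}. Each term has expectation $\PP(\|\cL-e\|_R<C_2\eta)$, so this probability is positive.

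\emph{Smooth potentials.} Let $V_0(x,t)=-g(x)\varphi(t)$. Here $g\in C_c^\infty(\R;[0,1])$ equals one on $[-W-1,W+1]$, and $\varphi\ge0$ is smooth, supported in the barriers, with integral $4\kappa$ over each. Then $e_{V_0}$ satisfies (B1), (B2) and (B4). It satisfies (B3) as well: a path crossing a barrier either pays $4\kappa$, or leaves $[-W-1,W+1]$ and pays at least $1/\eps$. So $e_{V_0}$ is a background. Let $\theta$ be its rewards.

For $p=(z,t)\in P$ let $V_p=g_p(x)\varphi_p(t)$. Here $\varphi_p\ge0$ is smooth and supported in $I_p$, with integral $\theta(p)$. The smooth function $g_p$ takes values in $[0,1]$, equals one at $z$, and is supported within $\nu^{1/8}/2$ of $z$. For small $\nu$, each $I_p$ lies in a gap. With $V=V_0+\sum_pV_p$, conditions (R1) and (R3) for $e_V$ on $I_p$ are immediate. For (R2), a path that meets the support of $g_p$ and ends further than $\nu^{1/8}$ from $z$ pays at least $\nu^{-3/4}/4\ge H$. Thus $e_V$ is a $\nu$-planting, and \eqref{eq:final} applies.

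Since $R$ and $\eta$ were arbitrary, the theorem follows.
\end{proof}

\begin{remark}
The theorem is qualitative. We do not obtain the rate at which $\PP(\|\cL-e\|_R<\eta)$ decays as $\eta\to0$.
\end{remark}

\section{The Airy sheet and the quadrangle inequality}\label{sec:sheet}

A function $F$ on $\R^2$ satisfies the \emph{quadrangle inequality} if
\begin{equation}\label{eq:quad}
F(x,y)+F(x',y')\ge F(x,y')+F(x',y)\qquad\text{for }x\le x',\ y\le y'.
\end{equation}
The additive functions of \cite[Corollary 4.4]{TS1} are those for which equality always holds.

\begin{theorem}\label{thm:sheet}
The support of the Airy sheet in $C(\R^2)$ is the set of continuous functions satisfying \eqref{eq:quad}.
\end{theorem}

\begin{proof}
The condition is closed, and $\cS$ satisfies it almost surely \cite[Section 9]{DOV}. It is preserved by mollification. So, by Theorem \ref{thm:main}, it suffices to take a smooth $F$ with $\partial_x\partial_yF\ge0$ and find $e\in\sG$ with $e(\cdot,0;\cdot,1)=F$ on a given square $[-R,R]^2$. We use Busemann's construction of a metric from a measure on lines \cite{Bus}.

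Let $m$ be the measure with density $\partial_x\partial_yF$ on $[-R,R]^2$. For $p=(x,t)$ put
\[
E_p=\{(a,b):(1-t)a+tb\le x\},\qquad e_*(p;q)=-m(E_p\setminus E_q).
\]
The function $e_*$ is continuous because $m$ has a density. It satisfies the reverse triangle inequality because $E_p\setminus E_r\subset(E_p\setminus E_q)\cup(E_q\setminus E_r)$. As $p$ moves along a straight segment, each $(a,b)$ enters or leaves $E_p$ at most once. Hence straight segments are geodesics, and $e_*\in\sG$.

Now $e_*(x,0;y,1)=m(a\le x,\,b\le y)-m(a\le x)$. So on the square, $F(x,y)-e_*(x,0;y,1)=f(x)+g(y)$ for some $f,g\in C(\R)$. Take $e(p;q)=e_*(p;q)+G(q)-G(p)$ with $G(x,t)=tg(x)-(1-t)f(x)$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The KPZ fixed point in space and time}

For initial data of unbounded support, $\fh$ is not a continuous function of $\cL$. We use a second lift to reduce to the narrow wedge.

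\begin{corollary}\label{cor:kpz}
Let $h_0:\R\to[-\infty,\infty)$ be upper semicontinuous, not identically $-\infty$, and bounded above by a multiple of $1+|x|$. Then $(y,t)\mapsto\fh_t(y)$ has full support in $C(\R\times(0,\infty))$.
\end{corollary}

\begin{proof}
Let $F$ be continuous on a compact set $Q$, and let $\eta>0$. By translation and scaling we may assume $h_0(0)>-\infty$ and $Q\subset\R\times(1,\infty)$.

Choose $C$ so that the ceiling event
\[
E=\{\cS(x,y)\le-(x-y)^2+C(1+|x|+|y|)\text{ for all }x,y\}
\]
has positive probability. On $E$ we have $\fh_1(y)\le A(1+|y|)$ for a deterministic $A\ge1$. Let $\mathscr W_n$ be the set of functions $g$ with
\[
g(y)\le A(1+|y|)\text{ for all }y,\qquad g(y)\le-n\text{ for }\tfrac1n\le|y|\le n,\qquad\Big|\sup_{|y|\le1/n}g(y)\Big|\le\tfrac1n .
\]
We claim that $\PP(\fh_1\in\mathscr W_n)>0$ for each $n$.

Intersect $E$ with $\{\cS\le-M\text{ on }[-W,W]^2\}$, taking first $W$ and then $M$ large. The intersection has positive probability by \eqref{eq:fkg} and Lemma \ref{lem:square}, and on it $\fh_1\le-n$ on $[-n,n]$. For $i\ge0$ let $\phi_i$ be the tent of half-width $1/n$ and height $i/(2n)$. Put
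\[
g_i(y)=\sup_x\big(h_0(x)+\cS^{\phi_i}(x,y)\big),\qquad m_i=\sup_{|y|\le1/n}g_i(y).
\]
By \eqref{eq:lift}, $g_i\le\fh_1$ outside $(-1/n,1/n)$, $|m_{i+1}-m_i|\le1/n$, and $m_i\to\infty$. On the intersection $m_0\le-n$, so some $g_i$ lies in $\mathscr W_n$. Thus $\PP(g_i\in\mathscr W_n)>0$ for a deterministic $i$. The absolute continuity in Lemma \ref{lem:lift} proves the claim.

Take $G\in C(\R^2)$ with $G(0,1)=0$ and $G=F$ on $Q$. Theorem \ref{thm:main}, applied to $G(q)-G(p)$, shows that $\sup_Q|\cL(0,1;\cdot)-F|<\eta$ with positive probability. Since $\cL$ is regular, almost surely
\[
\sup_{g\in\mathscr W_n}\ \sup_{q\in Q}\Big|\sup_x\big(g(x)+\cL(x,1;q)\big)-\cL(0,1;q)\Big|\to0\qquad\text{as }n\to\infty.
\]
So for some $n$, with positive probability the landscape after time $1$ carries every $g\in\mathscr W_n$ to within $2\eta$ of $F$ on $Q$. By (L2) this event is independent of $\fh_1$, and the claim completes the proof.
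\end{proof}

\subsection{The directed geodesic and its weight profile}

Let $\Pi$ be the almost surely unique geodesic of $\cL$ from $p_0=(0,0)$ to $p_1=(0,1)$. Let $\mathsf W(t)=\cL(p_0;\Pi(t),t)$, with $\mathsf W(0)=0$.

\begin{corollary}\label{cor:geo}
Let $\gamma,\psi\in C([0,1])$ with $\gamma(0)=\gamma(1)=\psi(0)=0$. Then $(\gamma,\psi)$ lies in the support of $(\Pi,\mathsf W)$ for the uniform norm.
\end{corollary}

\begin{proof}
Extend $\gamma$ and $\psi$ to $\R$ by constants, and put
\[
e(x,s;y,t)=\psi(t)-\psi(s)-\big|(y-\gamma(t))-(x-\gamma(s))\big| .
\]
Paths differing from $\gamma$ by an affine function are geodesics, so $e\in\sG$. Let $R=\|\gamma\|_\infty+2$ and $\eta<1/3$. We work on the event $\|\cL-e\|_R<\eta$, which has positive probability.

Put $o=(0,-1)$ and $o'=(0,2)$. For $t\in(0,1)$ with $|\Pi(t)|\le R$, write $p=(\Pi(t),t)$ and $\Delta=|\Pi(t)-\gamma(t)|$. Then
\begin{align*}
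\cL(p_0;p)&\le\cL(o;p)-\cL(o;p_0)\le\psi(t)-\Delta+2\eta,\\
\cL(p;p_1)&\le\cL(p;o')-\cL(p_1;o')\le\psi(1)-\psi(t)-\Delta+2\eta .
\end{align*}
The left sides sum to $\cL(p_0;p_1)\ge\psi(1)-\eta$. Hence $\Delta\le3\eta$ and $|\mathsf W(t)-\psi(t)|\le3\eta$. By continuity $|\Pi|$ never reaches $R$, so these bounds hold for all $t$.
\end{proof}

\subsection{Blow-ups of the landscape}

Finally, a single sample of $\cL$ displays the whole support. Recall the rescalings $\cL^{(\lambda)}$ from (L3).

\begin{corollary}\label{cor:blow}
Almost surely, the set of subsequential limits of $\cL^{(\lambda)}$ as $\lambda\to0$ is $\overline{\sG}$.
\end{corollary}

\begin{proof}
Every $\cL^{(\lambda)}$ lies in $\sG$, which gives one inclusion. For the other, fix $e\in\sG$, $R$ and $\eta$. Consider the event that $\|\cL^{(1/n)}-e\|_R<\eta$ for infinitely many $n$. Its probability is at least $\PP(\|\cL-e\|_R<\eta)>0$.

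For every $r>0$, this event is determined by the restriction of $\cL$ to $[-r,r]$. By (L2), it is independent of the restrictions to $(-\infty,-r]$ and $[r,\infty)$. As $r\to0$ these restrictions generate $\cL$, by continuity and \eqref{eq:comp}. So the event has probability one; this is the zero--one argument of \cite[Section 2]{D3}. It remains to let $e$ range over a countable dense subset of $\sG$, and $R$ and $1/\eta$ over the positive integers.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:tails}]
Let $Q=\{(x,s;y,t)\in[0,1]^4:t-s\ge1/4\}$. For $a\ge1$ take an $a^{-4}$-net of $Q$ with $O(a^{16})$ points. At each point $\cR$ has the law of $(t-s)^{1/3}\chi$. By (L4) and (L5),
\begin{equation}\label{eq:cell}
\PP\big(\textstyle\sup_Q\pm\cR>a\big)\le Ca^{16}\,\PP(\pm\chi>a/2)+\PP(\mathfrak C>a^2/2)\le Ce^{-ca^{\beta_\pm}} .
\end{equation}
After enlarging $C$, the final bound holds for all $a>0$.

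Now consider a pair of points as in the lemma with $2^{-n-2}<t-s\le2^{-n-1}$, where $n\ge-1$. Both times lie in one of $O(2^n)$ intervals of length $2^{-n}$. Over that interval, the line through the two points stays in $[-9W,9W]$. Rescale the interval to $[0,1]$. An integer translation and an integer shear then move both ends of the line into $[0,1]$, and hence move the pair into $Q$. Only $O(W^22^{4n/3})$ such maps are needed.

The rescaled threshold is at least $a2^{n/300}/2$, since $1/3-\alpha=1/300$. By (L3) and \eqref{eq:cell}, the probability in the lemma is at most
\[
\sum_{n\ge-1}CW^22^{7n/3}\exp\big(-c(a2^{n/300})^{\beta_\pm}\big)\le C'W^2e^{-c_0a^{\beta_\pm}} .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tame}
Let $\sigma>0$, and take finitely many geodesics of a directed metric. Each can be replaced by a geodesic with the same endpoints, at uniform distance at most $\sigma$ from it, so that any two of the new geodesics meet on a finite union of closed time intervals, possibly degenerate.
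\end{lemma}

\begin{proof}
Suppose $\gamma_1,\dots,\gamma_m$ have been treated, and let $\gamma$ be the next geodesic. Divide its domain into finitely many intervals on which $\gamma$ and all $\gamma_i$ oscillate by at most $\sigma/2$.

On each interval, follow $\gamma$ until it first meets some $\gamma_i$ not yet used in that interval. Then follow $\gamma_i$ until the last time in the interval at which it meets $\gamma$, and repeat. This stops after at most $m$ rounds.

We have replaced finitely many arcs of $\gamma$ by geodesics with the same endpoints, so the result is a geodesic. It lies within $\sigma$ of $\gamma$. It consists of finitely many arcs, each of which either is an arc of some $\gamma_i$ or meets no $\gamma_i$ in its interior. The claim follows by induction.
\end{proof}

\end{document}
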